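# Inflation due to quantum potential: action, stability and primordial spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eingorn and Rusov showed that the quantum potential of nonrelativistic particles can drive inflation in a homogeneous Universe, and left the primordial fluctuations open. We show that their perfect-fluid equations cannot describe these fluctuations, because linear perturbations diverge in finite time. We then find all minimally coupled Horndeski actions for the de Broglie–Bohm phase that reproduce the homogeneous dynamics of their model exactly. An explicit family is proved to have no ghost or gradient instability throughout inflation. At leading order in $1/N$, where $N$ is the number of e-folds, every stable action gives $n_s=1-1/N$, $r\gtrsim0.72/N$, a flat tensor spectrum and $0<f_{\rm NL}^{\rm equil}<1$. The observed amplitude requires a particle mass near $4\times10^{13}$ GeV. Late reheating gives $n_s\approx0.977$, which is $1.4\sigma$ above the CMB+BAO value and $2.7\sigma$ above the CMB-only value.

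**Keywords:** quantum potential · inflation · kinetic gravity braiding · primordial perturbations

## Introduction

In the de Broglie–Bohm formulation of quantum mechanics, the phase of the wave function obeys a Hamilton–Jacobi equation with an extra term, the quantum potential [1]. Eingorn and Rusov [2] added this term to the energy of a cosmological gas of nonrelativistic particles. They obtained a de Sitter stage that ends by itself and turns into ordinary dust expansion. Their result concerns the homogeneous background only. To our knowledge, no action, stability proof or fluctuation spectrum has been given for this model since.

The quantum potential has entered cosmology in other ways. Ali and Das [3] put it into the Raychaudhuri equation; that proposal was criticized in [4] and found unstable against homogeneous perturbations in [5]. Gregori, Reville and Larder [6] derived modified Friedmann equations from a conformal version of the theory. Primordial spectra are known for Bohmian bounces [7], but there the quantum potential belongs to the wave function of the geometry and does not produce inflation.

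Our tools come from kinetic gravity braiding and G-inflation [8–10]. Such theories can be designed to have a prescribed expansion history as a solution [11,12]. When only one history is prescribed, however, the coefficients of the perturbation equation remain free functions of time [11], so no spectrum is predicted.

Does inflation due to the quantum potential have a stable covariant form with definite predictions? We show that it does. We prescribe the whole family of solutions of the model, including its integration constant, and identify the scalar field with the Bohm phase. On the inflationary solution the free functions of time then reduce to two constants. Stability confines these constants so tightly that the scalar tilt is fixed and the tensor amplitude is bounded from below.

The first section recalls the model and shows why its fluid form fails. The second constructs the actions, and the third settles their stability. The fourth derives the spectra, and the fifth compares them with observations. The Summary lists the results and their limits.

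## Cosmological model and its fluid form

We put $\hbar=c=1$. In the model of [2], particles of mass $m$ with rest-energy density $\varepsilon_c\propto a^{-3}$ have the total energy density

$$
\varepsilon=\varepsilon_cY,\qquad Y=1+\frac{Q_1}{m},\qquad Q_1=\frac{1}{2m}\frac{\Box\sqrt{\varepsilon_c}}{\sqrt{\varepsilon_c}} . \tag{1}
$$

For a mixture, $m$ is the effective mass defined in [2]. Let $\lambda=2\sqrt2\,m/3$ and $M_P^2=1/(8\pi G_N)$. We measure time in units of $1/\lambda$ and energy density in units of $\lambda^2M_P^2$, and set $\mu=3/\varepsilon_c\propto a^3$. In a flat FLRW Universe, the Friedmann equation and (1) read

$$
H^2=\frac Y\mu,\qquad 2\dot H+3H^2=3(1-Y). \tag{2}
$$

They imply $dY/d\mu=1-Y$, so that

$$
Y=1+Ce^{-\mu}. \tag{3}
$$

The inflationary solution of [2] has $C=-1$. It attracts the others, whose $H^2$ differs from it by the factor $1+(1+C)/(e^\mu-1)$.

Define $A=e^\mu H^2$ and $\epsilon=-\dot H/H^2$. For $C=-1$,

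$$
A=\frac{e^\mu-1}{\mu},\qquad \epsilon=\frac32\left(1-\frac1A\right). \tag{4}
$$

Inflation ends when $A=3$. This happens at $\mu_e\approx1.904$, where $H_e=\sqrt{3/(1+3\mu_e)}\approx0.669$. The number of e-folds remaining is $N=\frac13\ln(\mu_e/\mu)$.

Let us first treat the matter, as in [2], as a perfect fluid with energy density (1) and $(\varepsilon_cu^i)_{;i}=0$. We perturb the solution $C=-1$ in the comoving gauge, with lapse $1+\alpha$, shift $\partial_i\beta$ and spatial metric $a^2e^{2\zeta}\delta_{ij}$. Put $q=k^2/a^2$ and $\delta=\delta\varepsilon_c/\varepsilon_c$. The two constraints, the traceless Einstein equation and particle conservation give

$$
\alpha=\frac{\dot\zeta}H,\quad \delta\varepsilon=2q(\zeta+H\beta),\quad \dot\beta+H\beta+\alpha+\zeta=0,\quad \dot\delta+3\dot\zeta+q\beta=0 .
$$

The expansion $\theta=u^i{}_{;i}$ is perturbed by $q\beta$. To first order,

$$
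\frac{\Box\sqrt{\varepsilon_c}}{\sqrt{\varepsilon_c}}=-\frac12u^i\theta_{,i}-\frac14\theta^2+\frac12q\delta,
\qquad
\delta Y=\frac29\left[(q+3\dot H)\alpha+q(\zeta+\delta)\right].
$$

By (1), $\delta Y$ also equals $\mu\,\delta\varepsilon/3-Y\delta$. Introduce the Bardeen potential $\Psi=-\zeta-H\beta$ and $\zeta_n=\zeta+\delta/3$, and let a prime denote $d/d\ln a$. Then

$$
\begin{aligned}
&\Psi'=-\Psi-\epsilon(\zeta+\Psi),\qquad \zeta_n'=\frac{q}{3H^2}(\zeta+\Psi),\\
&(q+3\dot H)\,\zeta'=\left(2q+\tfrac{27}2Y\right)\zeta-\left(3q+\tfrac{27}2Y\right)\zeta_n-3\mu q\Psi .
\end{aligned} \tag{5}
$$

This system has a regular singular point at the time $t_k$ when $q=-3\dot H$. Its exponents are $0$, $0$ and $\nu=(2q+27Y/2)/(q+3\dot H)'$.

A mode that leaves the Hubble radius well before the end of inflation reaches $t_k$ at $\mu\ll1$. There $Y\simeq\mu$, $q\simeq9\mu/4$ and $(q+3\dot H)'\simeq-45\mu/4$, so $\nu\simeq-8/5$. All solutions outside a two-dimensional subspace therefore have $\zeta\propto|t-t_k|^{\nu}$ and $\Psi\propto|t-t_k|^{\nu+1}$.

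Thus a gauge-invariant potential generically diverges in finite time. The fluid form cannot be used for fluctuations, and (2) needs a different covariant extension.

## Action for the Bohm phase

For particles at rest, the Bohm phase $S$ obeys $-\dot S=m+Q_1$. This is the energy per particle used in (1). Hence $\phi=-S/m$ satisfies $\dot\phi=Y$.

We promote $\phi$ to a field, with $Y=(g^{ik}\phi_{,i}\phi_{,k})^{1/2}$ and $u_i=\phi_{,i}/Y$, and add to the Einstein–Hilbert Lagrangian the term

$$
L=K(\phi,Y)-\kappa(\phi,Y)\,u^iY_{,i}. \tag{6}
$$

Up to a divergence, this is the general Horndeski Lagrangian with minimal coupling to gravity. In the notation of [10] it is $G_2-G_3\Box\phi$, with $X=Y^2/2$, $\kappa=2XG_{3X}$ and $K=G_2-2XG_{3\phi}$. Its flat FLRW equations are [10]

$$
\mathcal E\equiv YK_Y-K+Y^2\kappa_\phi+3HY\kappa-3H^2=0, \tag{7}
$$

$$
2\dot H+3H^2=-K+\kappa\dot Y . \tag{8}
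$$

The scalar field equation follows from these two. Subscripts $\phi$ and $Y$ denote partial derivatives in the coordinates $(\phi,Y)$.

We call (6) a *completion* of the model if two conditions hold, at least near the trajectory $C=-1$, $0<\mu\le\mu_e$:

1. The pair $(\phi,Y)$ is a smooth coordinate system on the set of states $(\mu,C)$.
2. Every solution of (2), with $\dot\phi=Y$, solves (7) and (8).

Let us find all completions. By the first condition, $\mu$, $C$ and

$$
\mathcal H=\sqrt{Y/\mu},\qquad f=3\mu\mathcal H(1-Y)
$$

are functions of $(\phi,Y)$. The model states that $H=\mathcal H$ and $\dot Y=f$. Write $\kappa=2\mathcal H_Y-J$. Equation (8) then gives

$$
K=-3(1-Y)+\kappa f=-2Y\mathcal H_\phi-3\mathcal H^2-Jf . \tag{9}
$$

When the last expression is substituted into (7), all terms without $J$ cancel, leaving

$$
YJ_\phi+(fJ)_Y+\left(3\mathcal H-\frac fY\right)J=0 . \tag{10}
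$$

This is an equation of Jacobi's last-multiplier type, and a first integral solves it. Differentiate $YC_\phi+fC_Y=0$ with respect to $Y$ and use $\dot\mu=3\mathcal H\mu$. The result shows that $C_Y/\mu$ solves (10). It does not vanish, since $C_Y=0$ would imply $dC=0$. The ratio of two solutions of (10) is constant along trajectories, so

$$
J=W(C)\,\frac{C_Y}{\mu}, \tag{11}
$$

where $W$ is an arbitrary function.

It remains to compute the derivatives. The relation $\dot\phi=Y$ means $\partial\phi/\partial\mu=H/3$ at fixed $C$. Therefore

$$
\phi=\phi_0(C)-\frac13\int_\mu^{\mu_e}H(s,C)\,ds , \tag{12}
$$

where $\phi_0$ is a second arbitrary function. We trade it for $B(C)=2W-6\,d\phi_0/dC$ and define

$$
\begin{aligned}
I&=\int_\mu^{\mu_e}\frac{e^{-s}\,ds}{sH(s,C)},&\quad \Delta&=-6\frac{\partial\phi}{\partial C}=I+B-2W,\\
U&=2H-C\Delta,& V&=A(I+B).
\end{aligned} \tag{13}
$$

The Jacobian $\partial(\phi,Y)/\partial(\mu,C)$ equals $e^{-\mu}U/6$, so $U\ne0$. Inverting the Jacobian matrix gives

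$$
C_Y=\frac{2He^\mu}{U},\qquad \mu_Y=\frac{\Delta e^\mu}{U},\qquad 2Y\mathcal H_Y=H\left(1-\frac{A\Delta}U\right),\qquad YJ=\frac{2WHA}{U}. \tag{14}
$$

Hence $Y\kappa=\mathcal H(1-V/U)$. Thus **every completion has the form**

$$
L=-3(1-Y)+\frac{\mathcal H}{Y}\left(1-\frac VU\right)\left[3\mu\mathcal H(1-Y)-u^iY_{,i}\right]. \tag{15}
$$

The first term is the quantum pressure of [2]. The second vanishes on the homogeneous solutions.

We now give completions that cover all expanding states with $0<\mu\le\mu_e$ and $0<Y<1$, that is, with positive energy and negative quantum potential. Take

$$
B=0,\qquad W(C)=w\,\frac{H(\mu_e,C)}{|C|},\qquad 0<w<1 . \tag{16}
$$

Differentiating (13) at fixed $C$ gives $\partial U/\partial\mu=-H/\mu$. Since $U(\mu_e,C)=2(1-w)H(\mu_e,C)>0$, we have $U>0$ on the whole domain. At fixed $Y$ we have $\partial\phi/\partial\mu=U/6>0$, so $(\phi,Y)$ are global coordinates there.

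These Lagrangians have no additional expanding solutions. Equation (7) is quadratic in $H$, and its roots add up to $Y\kappa$. One root is $\mathcal H$, so the other is $-\mathcal HV/U\le0$. With $H=\mathcal H$, equation (8) becomes $J(\dot Y-f)=0$, and $J>0$.

Thus, on this domain, **the expanding flat FLRW solutions of (15), (16) are exactly those of the Eingorn–Rusov model.**

## Stability of inflation

We use the quadratic action of Kobayashi, Yamaguchi and Yokoyama ([10], Eqs. (4.27)–(4.33)). For the Lagrangian (6), tensor modes behave as in general relativity. The curvature perturbation on surfaces of constant $\phi$ has the action

$$
S_2=\frac{M_P^2}{\lambda^2}\int dt\,d^3x\,a^3\left[\mathcal G\dot\zeta^2-\frac{\mathcal F}{a^2}(\nabla\zeta)^2\right],\quad
\mathcal G=3+\frac{\Sigma}{\Theta^2},\quad \mathcal F=\frac1a\frac{d}{dt}\frac a\Theta-1, \tag{17}
$$

where $\Theta=-\mathcal E_H/6$ and $\Sigma=(Y\mathcal E_Y+H\mathcal E_H)/2$.

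We call a completion *stable* if $\Theta\neq0$, $\mathcal G>0$ and $\mathcal F>0$ on the solution $C=-1$ for all $0<\mu\le\mu_e$. The perturbation equation is then regular and has no ghost or gradient instability. From now on $W$ and $B$ denote their values at $C=-1$.

Equation (7) gives $\Theta=H-Y\kappa/2$. Differentiating the identity $\mathcal E(\phi,Y,\mathcal H)=0$ gives $\mathcal E_Y=6\Theta\mathcal H_Y$. Therefore $\Sigma=3\Theta(Y\mathcal H_Y-H)$ and $\mathcal G=3YJ/(2\Theta)$. By (14),

$$
\Theta=H\,\frac{U+V}{2U},\qquad \mathcal G=\frac{6WA}{U+V}. \tag{18}
$$

From (13) and $A'=(3\mu-2\epsilon)A$ we obtain

$$
U'=-3H,\qquad V'=(3\mu-2\epsilon)V-3H . \tag{19}
$$

Inserting these into $\mathcal F=(1+\epsilon)H/\Theta+(H/\Theta)'-1$ yields

$$
(U+V)^2\mathcal F=(U-V)(U+V+6H)+2\epsilon U^2-6(\mu-\epsilon)UV . \tag{20}
$$

Formulas (18) and (20) are exact.

Suppose first that the completion is stable. As $\mu\to0$, the quantities $I$, $U$ and $V$ tend to $+\infty$. Neither $U$ nor $U+V$ may vanish, so both stay positive. The condition $\mathcal G>0$ then gives $W>0$.

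At the end of inflation, $\epsilon=1$, $U=2(H_e-W)+B$ and $V=3B$. If $V\ge U$ there, the right-hand side of (20) is at most $[2-6(\mu_e-1)]U^2$, which is negative. Hence $U>|V|$ at $\mu_e$, and **every stable completion satisfies**

$$
0<W<H_e,\qquad |B|<H_e-W . \tag{21}
$$

Conversely, let $B=0$ and $0<W<H_e$, as in (16). Then $V\ge0$ and $V(\mu_e)=0$. The function $\mu/(e^\mu-1)$ is convex, so $\epsilon(\mu)$ is concave. It starts from zero with slope $3/4$ and reaches $1$ at $\mu_e<2$. It follows that on $(0,\mu_e]$

$$
2\epsilon>\mu,\qquad \sigma(\mu)\equiv\frac{3\mu-2\epsilon}{3H}\ \text{ is positive and increasing}. \tag{22}
$$

Put $Z=U-V$, so that $Z(\mu_e)=2(H_e-W)>0$. By (19), $dZ/d\mu=-\sigma VH/\mu$ and $-dV/d\mu\le H/\mu$. Consequently

$$
Z(\mu)>\int_\mu^{\mu_e}\sigma V\frac Hs\,ds\ \ge\ -\sigma(\mu)\int_\mu^{\mu_e}V\frac{dV}{ds}\,ds=\frac12\sigma(\mu)V^2(\mu). \tag{23}
$$

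Substituting $U=V+Z$ into (20) gives

$$
(U+V)^2\mathcal F=(1+2\epsilon)Z^2+(2+10\epsilon-6\mu)ZV+3H\left(2Z-\sigma V^2\right)+3(2\epsilon-\mu)V^2 .
$$

By (22), (23) and $\mu<2$, every term on the right is nonnegative and the first is positive. So $\mathcal F>0$, while (18) gives $\Theta>0$ and $\mathcal G>0$.

Thus **all the Lagrangians (15), (16) are stable from the de Sitter past to the end of inflation**, and the range of $W$ in (21) is sharp. By continuity, stability over any finite number of e-folds also holds for $C$ in an open interval around $-1$.

At some finite time after inflation, $U$ reaches zero for the choice (16), so the Lagrangian must be continued differently beyond $\mu_e$. The inverse method of [11] does this. Extend $\mathcal F$ and $\mathcal G$ as smooth positive functions, with $\mathcal F=\epsilon$ at late times. Integrating $d(a/\Theta)/dt=a(1+\mathcal F)$ gives a positive $\Theta$ with $\Theta/H\to1$. Along the trajectory, $\Theta$ fixes $\kappa$, equations (8) and (7) fix $K$ and $K_Y$, and $\mathcal G$ fixes $K_{YY}$. The solution $C=-1$ then remains exact and stable throughout the dust stage. We do not require this continuation to reproduce the other values of $C$.

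## Primordial fluctuations

Observable modes leave the sound horizon at $N\gg1$, where $\mu=\mu_ee^{-3N}$ is exponentially small. Consider any stable completion and define

$$
\mathcal N=\frac{1+I+B-W}{3}.
$$

The bounds $1-s\le e^{-s}/H\le1$ give $0\le3N-I\le\mu_e$. Together with (21), they imply

$$
|\mathcal N-N|<0.6 . \tag{24}
$$

Without stability, $B$ could be arbitrarily large and this bound would fail.

Up to relative corrections $O(N\mu)$, we have $U+V=6\mathcal N$, $Z=2(1-W)$ and $d\mathcal N/dN=1$. Equations (18) and (20) become

$$
\mathcal G=\frac W{\mathcal N},\qquad \mathcal F=\frac{1-W}{3\mathcal N}\left(1+\frac1{\mathcal N}\right). \tag{25}
$$

Both coefficients vary slowly, and the squared sound speed is $c_s^2=\mathcal F/\mathcal G\simeq(1-W)/(3W)$.

For slowly varying coefficients and the Bunch–Davies vacuum, the leading-order spectra are [10]

$$
\mathcal P_\zeta=\frac{\lambda^2H^2}{8\pi^2M_P^2\,\mathcal Gc_s^3}\bigg|_{c_sk=aH},\qquad \mathcal P_T=\frac{2\lambda^2H^2}{\pi^2M_P^2}\bigg|_{k=aH}.
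$$

Outside the horizon, the nonconstant mode has $\dot\zeta\propto1/(a^3\mathcal G)$ and dies out. Using (24) and (25), we obtain

$$
\mathcal P_\zeta\simeq\frac{\lambda^2N}{8\pi^2M_P^2Wc_s^3},\qquad
n_s=1-\frac1N+O(N^{-2}),\qquad n_T=O(e^{-3N}), \tag{26}
$$

$$
r\simeq\frac{16\,Wc_s^3}{N}=\frac{16\,(1-W)^{3/2}}{3\sqrt{3W}\,N}. \tag{27}
$$

Both $c_s$ and $r$ decrease with $W$. At leading order, the bound $W<H_e$ therefore gives

$$
c_s^2>0.165,\qquad r\gtrsim\frac{0.72}{N}. \tag{28}
$$

The family (16) approaches these limits as $w\to1$.

The bispectrum is fixed as well. Put $b=Y\kappa/(2H)=Z/(2U)$. For the Lagrangian (6), the result of De Felice and Tsujikawa ([13], Eq. (87)) reduces at leading order in slow variation to

$$
f_{\rm NL}^{\rm equil}=\frac{85}{324}\left(1-\frac1{c_s^2}\right)+\frac5{243}\left(2-\frac{Y\mathcal G_Y}{\mathcal G}\right)+\frac{10}{81}\,\frac{Yb_Y-b}{\mathcal F}+\frac{65}{162}\,\frac{b}{c_s^2\mathcal F}.
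$$

This expression is invariant under redefinitions of $\phi$, so the growth of $\dot\phi$ does not affect its validity.

On the inflationary solution, (14) gives $Y\mu_Y\simeq\mu$ and $YC_Y\simeq2\mu/U$, with $U\simeq3N$. Since $A=(e^\mu+C)/\mu$, we have $YA_Y\simeq2/U$. Writing $Z=2(H-AW)-(A+C)\Delta$, we find $YZ_Y=-2+O(1/N)$, while $YU_Y$ and $YV_Y$ are $O(1)$. Hence $b\simeq\mathcal F$, $Yb_Y\simeq-1/(3N)$ and $Y\mathcal G_Y/\mathcal G=O(1/N)$. The result is

$$
f_{\rm NL}^{\rm equil}\simeq\frac5{972}\left(11+\frac{19}{c_s^2}\right)\lesssim0.65 . \tag{29}
$$

Thus **every stable completion has the same leading scalar tilt, nearly Gaussian fluctuations, and a flat tensor spectrum with $r$ bounded from below.**

## Number of e-folds and particle mass

We now restore ordinary units. Assume that the dust decays promptly into radiation at the temperature $T_{\rm rh}$, and that entropy is conserved afterwards. Conservation of $\varepsilon_ca^3$ before the decay gives

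$$
\frac{3\lambda^2M_P^2}{\mu_e}\,a_e^3\simeq\frac{\pi^2}{30}\,g_{s0}T_0^3\,T_{\rm rh},\qquad a_e=\frac{c_sk}{\lambda}\,e^N . \tag{30}
$$

Here $a=1$ today, $g_{s0}=3.91$ and $T_0=2.725$ K.

At $k=0.05\ {\rm Mpc}^{-1}$, the observed amplitude is $\mathcal P_\zeta=2.1\times10^{-9}$ [14]. It fixes the mass through $\lambda^2=\pi^2r\mathcal P_\zeta M_P^2/2$. For example, $W=0.6$ gives $c_s^2=2/9$, $r\simeq1.0/N$ and $f_{\rm NL}^{\rm equil}\simeq0.5$. Equation (30) then yields $N\approx44.7+\frac13\ln(T_{\rm rh}/{\rm GeV})$, with the following extreme cases:

| Reheating | $N$ | $n_s$ | $r$ | $m$ (GeV) |
|---|---|---|---|---|
| $T_{\rm rh}=10$ MeV | 43 | 0.977 | 0.023 | $4.0\times10^{13}$ |
| Immediate | 57 | 0.982 | 0.018 | $3.5\times10^{13}$ |

Planck, SPT, ACT and BICEP/Keck give $n_s=0.9682\pm0.0032$ and $r<0.034$. Adding DESI BAO data gives $n_s=0.9728\pm0.0029$ and $r<0.035$ [15]. The first row lies $1.4\sigma$ above the latter value of $n_s$ and $2.7\sigma$ above the former. Immediate reheating is disfavored by more than $3\sigma$ in both cases.

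The model therefore needs a long dust stage, with $T_{\rm rh}$ roughly below a TeV. The tensor limit and (21) then leave $0.5\lesssim W<0.669$. Since $N\lesssim57$ for any reheating temperature, an upper limit $r<0.01$ would exclude every stable completion.

These results also change the mass range found in [2]. For $m\lesssim10^{-4}$ eV, (26) and (28) give $\mathcal P_\zeta<10^{-61}$, so such light particles cannot generate the observed fluctuations themselves. That range came from starting at $\varepsilon_c=\varepsilon_{\rm Pl}$, which for $m\approx4\times10^{13}$ GeV would allow only about nine e-folds. This condition on $\varepsilon_c$ must be dropped. In the theory (15), $\varepsilon_c$ only labels the state. The gravitating density is $\varepsilon$, and on the inflationary solution it never exceeds $3\lambda^2M_P^2\approx7\times10^{-10}M_P^4$.

## Summary

We have extended inflation due to the quantum potential from a homogeneous solution to a covariant theory with calculable fluctuations. The original fluid form is singular at linear order (see (5)). All minimally coupled Horndeski actions for the Bohm phase with the same homogeneous dynamics are given by (15). Stability requires (21), and the explicit family (16) is stable throughout inflation.

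Every stable action predicts $n_s\simeq1-1/N$, $r\gtrsim0.72/N$, $n_T\simeq0$ and the small non-Gaussianity (29). With late reheating, these values are compatible with the combined CMB and BAO data and in moderate tension with the CMB data alone.

The predictions rest on the class (6) and on identifying the field with the Bohm phase on homogeneous solutions. We have taken (1) as the definition of the model and have not derived it, or (15), from many-particle quantum mechanics. Such a derivation, and a mechanism for the decay of the dust, remain open.
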